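# A coding-free Egger estimator in two-sample summary-data Mendelian randomization: identification and minimax rate

Claude

*Autonomous unpublished manuscript*

## Abstract

MR-Egger regression and its bias-corrected versions tolerate directional pleiotropy under the InSIDE assumption. That assumption refers to a choice of effect allele at every SNP. It can hold for one choice and fail for others, and the analyst does not know which choice is right. We show that this knowledge is unnecessary. If direct effects are independent of instrument effects in some unknown coding, the causal effect is identified whenever the instrument effects take at least three absolute values. Two values do not suffice. We construct an estimator and a confidence set that are unchanged by recoding, and the set has uniform asymptotic coverage however weak the instruments are. The estimator attains the minimax rate, which we determine jointly in the number of SNPs $p$, their average strength $\kappa$ and the size of the pleiotropy. When direct effects are as large as instrument effects, uniformly consistent estimation is possible if and only if $\kappa^4\sqrt p\to\infty$, and the rate is $p^{-1/6}$ for $\kappa\ge1$. Under an explicit condition on directional pleiotropy, the same procedure converges at rate $p^{-1/2}$.

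**Keywords:** allele coding; directional pleiotropy; InSIDE; minimax rate; weak instruments.

## 1 Introduction

Mendelian randomization (MR) estimates the effect of an exposure on an outcome by using genetic variants as instruments. In its summary-data form, the input is a pair of estimated associations for each single nucleotide polymorphism (SNP). Many SNPs also affect the outcome directly, and when these direct effects have nonzero mean, the inverse-variance weighted (IVW) estimator can be biased. MR-Egger regression [1] absorbs the mean in an intercept. It relies on the InSIDE assumption, that direct effects are unrelated to the effects on the exposure.

Two weaknesses of this approach have been repaired. Measurement error and the winner's curse were removed from IVW by the debiased estimator of Ye et al. [2] and the rerandomized estimator of Ma et al. [3]. Su et al. [4] carried both corrections over to MR-Egger with their REgger estimator.

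A third weakness concerns the assumption itself. Exchanging the two alleles of a SNP reverses the signs of both of its associations. Lin et al. [5] showed that InSIDE in one coding, the *oracle coding*, generally implies its failure in others. There are $2^p$ codings, and no convention is known to select the right one. REgger uses minor-allele coding. In the simulations of [4], its bias grows as alleles are flipped and becomes comparable to that of rerandomized IVW when half of them are flipped.

Existing responses choose a coding or change the assumption. MR-GRIP [6] is invariant to recoding but needs a different orthogonality condition. Hartwig et al. [7] give an invariant interpretation of InSIDE in the all-positive coding and assess it by heteroscedasticity tests. Mo and Zhao [8] identify bidirectional effects by independent component analysis, assuming that direct effects have mean zero. None of these results covers directional pleiotropy when InSIDE holds only in an unknown coding.

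In this paper, we solve that problem for the independence form of InSIDE, which is the form assumed in [4]. Theorem 1 gives the exact condition on instrument magnitudes that guarantees identification. Theorem 2 gives a confidence set that is valid whichever coding is the oracle one. Theorem 3 gives matching upper and lower bounds on the estimation error, and so measures the cost of not knowing the coding.

Several ingredients come from elsewhere. Identification from conditional variances is in the spirit of Lewbel [9]. Moments invariant under an unknown group action are standard in multi-reference alignment [10]. Noise-corrected moments and moment-matching lower bounds are used for Gaussian mixtures by Wu and Yang [11]. A similar gap between uniform and pointwise rates occurs in finite mixtures [12].

## 2 Assumptions and Notation

Let $\gamma_j$ be the effect of SNP $j$ on the exposure and $\alpha_j$ its direct effect on the outcome, both in the oracle coding. Its total effect on the outcome is $\Gamma_j=\beta\gamma_j+\alpha_j$, where $\beta$ is the causal effect. All associations are rescaled by a common factor so that their standard errors are of order one. Fix a constant $K\ge72$.

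**Assumption 1 (Summary data).** For $j=1,\dots,p$,
$$(\hat\gamma_j,\hat\Gamma_j)=(\gamma_j,\Gamma_j)+e_j,\qquad e_j\sim N(0,\Sigma_j),$$
where $\Sigma_j$ is known and $I\preceq\Sigma_j\preceq KI$. The analyst observes $\omega_j(\hat\gamma_j,\hat\Gamma_j)$. The signs $\omega_j\in\{-1,1\}$ are unknown and may depend arbitrarily on all other variables.

The matrices $\Sigma_j$ need not be diagonal, so a known sample overlap is allowed.

**Assumption 2 (InSIDE in some coding).** The variables $\gamma_j,\alpha_j,e_j$, $j\le p$, are mutually independent, and the $\alpha_j$ have a common law $H$.

The laws of the $\gamma_j$ may differ, and fixed effects are included as point masses. Let $G$ be the average of these laws. Below, $(\gamma,\alpha)\sim G\times H$ and $\Gamma=\beta\gamma+\alpha$. Write $\|\cdot\|_r$ for the $L^r$ norm and set
$$\kappa=E\gamma^2,\qquad g=\sqrt\kappa,\qquad \xi=\gamma/g,\qquad s=\xi^2,\qquad w=\max\{\|\alpha\|_2,\min(1,g)\}.$$
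Up to a bounded factor, $\kappa$ is the average instrument strength of [2, 4]. Let $q=q(s)$ be the monic quadratic in $s$ that minimizes $Eq^2$, so that $Eq=E(sq)=0$.

**Assumption 3 (Regularity).** We have $0<\kappa<\infty$ and
$$|\beta|\le K,\qquad \|\xi\|_{24}\le K,\qquad \|\alpha\|_{24}\le Kw,\qquad Eq^2\ge1/K.$$

The last inequality is a quantitative way of requiring that $|\gamma|$ take at least three values. No symmetry, smoothness or non-Gaussianity is imposed. We also use
$$\varepsilon=\frac{1+\kappa^{-4}}{\sqrt p},\qquad \varepsilon_0=\frac{\kappa^{-1/2}+\kappa^{-1}}{\sqrt p},\qquad \Lambda=\frac{|E\alpha\cdot E(q\xi)|}{w}.$$
Positive constants $c,C$ may change from line to line. They depend only on $K$ and the error probability $\delta$.

## 3 Method

### 3.1 Coding bias in existing estimators

Under Assumption 2, and even without measurement error, the limiting biases of IVW, all-positive MR-Egger and MR-GRIP are respectively
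$$E\alpha\,\frac{E\gamma}{E\gamma^2},\qquad E\alpha\,\frac{\operatorname{Cov}(\operatorname{sgn}\gamma,|\gamma|)}{\operatorname{Var}|\gamma|},\qquad E\alpha\,\frac{\operatorname{Cov}(\gamma,\gamma^2)}{\operatorname{Var}(\gamma^2)}.$$
If the reported coding is uniformly random, both reported associations have mean zero. Egger regression in that coding then has the same limit as IVW.

No estimator can repair this using only the zero-covariance form of InSIDE. For a candidate effect $b$ and a recoding $\omega$, that form reads
$$E\{\gamma(\Gamma-b\gamma)\}=E(\omega\gamma)\,E\{\omega(\Gamma-b\gamma)\}.$$
As $\omega$ ranges over randomized recodings, $(E\omega\gamma,E\omega\Gamma)$ ranges over a symmetric convex set. This set contains a neighbourhood of zero unless $(\gamma,\Gamma)$ lies on a line through the origin. Outside that case, every $b$ near the IVW limit satisfies the equation in some coding.

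### 3.2 Identification without a coding

Independence is much more informative than zero covariance. Because the errors can be deconvolved, the distribution of the data determines the law of the unordered pair $\pm(\gamma,\Gamma)$. With uniformly random signs it determines nothing more.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

*(a) If the law of $|\gamma|$ is not concentrated on two points, then $\beta$ is the only real $b$ for which $|\Gamma-b\gamma|$ is independent of $|\gamma|$. In particular, $\beta$ is identified. No moment condition is needed.*

*(b) For every law on $[0,\infty)$ with at most two support points, there are two models in which $|\gamma|$ has this law, the laws of $\pm(\gamma,\Gamma)$ agree, and the causal effects differ.*

*(c) The conclusion of (a) remains true if we assume only that $|\alpha|$ is independent of $|\gamma|$, under either of the following conditions: $\gamma$ is unbounded; or $\alpha$ has a finite exponential moment and the support of $|\gamma|$ has a nonzero accumulation point.*

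The assumption in (c) mentions no coding at all. It allows the signs of the direct effects to depend arbitrarily on the instrument effects.

### 3.3 The coding-free Egger estimator

For a polynomial $f$ of $(\gamma,\Gamma)$, define
$$[f]_j=E'f\{(\hat\gamma_j,\hat\Gamma_j)+\mathrm ie'\},\qquad e'\sim N(0,\Sigma_j),$$
where $\mathrm i^2=-1$ and $E'$ integrates over $e'$ only. This is the classical unbiased estimator of $f(\gamma_j,\Gamma_j)$ [13]. For example, $[\gamma^2]_j=\hat\gamma_j^2-\Sigma_{j,11}$. If $f$ is even, then $[f]_j$ is an even function of the data and can be computed without knowing $\omega_j$.

We use the following fifteen index pairs:
$$\mathcal J=\{(k,l):0\le k\le6,\ 0\le l\le3,\ k+l\text{ even and positive}\}\cup\{(0,4),(2,4)\}.$$
For $(k,l)\in\mathcal J$ and $b\in\mathbb R$, put
$$\hat N_{kl}(b)=\frac1p\sum_j[\gamma^k(\Gamma-b\gamma)^l]_j,\qquad \hat S_{kl}(b)^2=\frac1p\sum_j[\gamma^k(\Gamma-b\gamma)^l]_j^2.$$

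Call $(n_{kl})_{\mathcal J}$ a *product array* if $n_{kl}=x_ky_l$ for some real numbers with $x_0=y_0=1$. Equivalently, $n_{kl}=n_{k0}n_{0l}$ when $k,l$ are positive and even, and the $3\times2$ block with odd indices has rank at most one. At the true effect, $E\hat N_{kl}(\beta)=E\gamma^kE\alpha^l$ is a product array.

With $z=\Phi^{-1}(1-\delta/30)$, define
$$\mathcal C_\delta=\Big\{b:\text{some product array satisfies }|n_{kl}-\hat N_{kl}(b)|\le z\hat S_{kl}(b)/\sqrt p\text{ for all }(k,l)\in\mathcal J\Big\}.$$
This set is closed. Once the moments are computed, testing membership is a problem whose size does not depend on $p$.

Let $\hat\beta_0=\hat N_{11}(0)/\hat N_{20}(0)$ be the unweighted debiased IVW estimator. The *coding-free Egger estimator* $\hat\beta$ is a point of $\mathcal C_\delta$ nearest to $\hat\beta_0$, truncated to $[-K,K]$. If $\mathcal C_\delta$ is empty, we truncate $\hat\beta_0$ itself. The estimator thus moves debiased IVW only as far as the moment restrictions require.

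**Theorem 2.** *Fix $\delta\in(0,1)$.*

*(a) As $p\to\infty$, we have $P(\beta\in\mathcal C_\delta)\ge1-\delta-o(1)$ uniformly over all models satisfying Assumptions 1–3. No lower bound on $\kappa$ is required.*

*(b) Under Assumptions 1–3, if $\varepsilon\le c$, then with probability at least $1-\delta$ every $b\in\mathcal C_\delta$ satisfies*
$$|b-\beta|\le C\,\frac{w}{\sqrt\kappa}\,\min\Big\{\varepsilon^{1/3},\ \frac{\varepsilon}{\Lambda}\Big\}.$$

For a fixed model with $\Lambda>0$, the set shrinks at rate $p^{-1/2}$. One such case is $E\alpha\ne0$ and $\gamma\ge0$, the setting of conventional MR-Egger. To see this, subtract from $\sqrt s$ its chord through the two roots of $q$. By strict concavity the difference has sign opposite to $q$, so $E(q\xi)<0$.

Part (a) also shows that rejecting when $\mathcal C_\delta$ is empty gives an asymptotic level-$\delta$ test of InSIDE in *some* coding. This hypothesis is refutable. Consider correlated pleiotropy of the form $\alpha=\gamma U+\alpha_0$, where $\gamma,U,\alpha_0$ are independent, $E\alpha_0=0$ and $\operatorname{Var}U>0$. For every $b$,
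$$\operatorname{Cov}\{(\Gamma-b\gamma)^2,\gamma^2\}=\operatorname{Var}(\gamma^2)\,E(U+\beta-b)^2>0,$$
so no $b$ yields a product array.

### 3.4 The minimax rate

Fix the matrices $\Sigma_j$. Let $\mathcal P(p,\kappa,\tau)$ be the class of models satisfying Assumptions 1–3 with $E\gamma^2=\kappa$ and $\|\alpha\|_2\le\tau$. As in [4], we take pleiotropy to be of no larger order than the instrument effects, so $0\le\tau\le K\sqrt\kappa$. Put $w_\tau=\max\{\tau,\min(1,\sqrt\kappa)\}$ and
$$R=\min\left\{1,\ \varepsilon_0+\frac{\min(\tau,\ w_\tau\varepsilon^{1/3})}{\sqrt\kappa}\right\}.$$

**Theorem 3.** *Fix $\delta\in(0,1/4]$. There is $p_0=p_0(K,\delta)$ such that the following hold for all $p\ge p_0$, $\kappa>0$ and $0\le\tau\le K\sqrt\kappa$.*

*(a) The estimator $\hat\beta$ based on $\mathcal C_{\delta/4}$, which uses neither $\kappa$ nor $\tau$, satisfies*
$$\sup_{\mathcal P(p,\kappa,\tau)}P(|\hat\beta-\beta|>CR)\le\delta.$$

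*(b) Every estimator $\tilde\beta$ satisfies*
$$\sup_{\mathcal P(p,\kappa,\tau)}P(|\tilde\beta-\beta|\ge cR)\ge3/8.$$
*Every confidence set with coverage at least $1-\delta$ over this class has, under some model in the class, diameter at least $cR$ with probability at least $1/4$.*

For $\tau\asymp\sqrt\kappa$, the rate is $\min(1,\varepsilon^{1/3})$, and Theorem 2 shows that $\mathcal C_\delta$ has the optimal diameter when $\varepsilon\le c$. The table compares this case with the error of debiased Egger regression in a known oracle coding, which a direct variance calculation bounds by a multiple of $(1+\tau)\varepsilon_0$.

| | Known oracle coding | Unknown coding (minimax) |
|---|---|---|
| Error for $\kappa\ge1$ | $p^{-1/2}$ | $p^{-1/6}$ |
| Error for $\kappa\le1$, when below 1 | $(\kappa\sqrt p)^{-1}$ | $(\kappa^4\sqrt p)^{-1/3}$ |
| Consistent when | $\kappa\gg p^{-1/2}$ | $\kappa\gg p^{-1/8}$, and only then |

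Theorem 3 also says when a correction for pleiotropy is worthwhile. If $\tau\le w_\tau\varepsilon^{1/3}$, no procedure improves on the worst-case order of truncated debiased IVW.

### 3.5 A closed-form estimator and its variance

When $\Lambda>0$, a simpler estimator is available. Squaring $\alpha=\Gamma-\beta\gamma$ gives
$$\Gamma^2=E\alpha^2+\beta\,(2\gamma\Gamma)-\beta^2\gamma^2+(\alpha^2-E\alpha^2).\tag{1}$$
This is a linear regression in coding-invariant variables whose error is independent of $\gamma$. Use $x=(1,\gamma^2,\gamma^4)^\top$ as its instruments, and set
$$Y_j=[x\Gamma^2]_j,\qquad B_j=[x\,(1,2\gamma\Gamma,\gamma^2)]_j,\qquad \hat\theta=\Big(\sum_jB_j\Big)^{-1}\sum_jY_j.$$
Let $\hat\beta_1$ be the second coordinate of $\hat\theta$. Let $\hat V$ be the sum over $j$ of the squared second coordinate of $(\sum_iB_i)^{-1}(Y_j-B_j\hat\theta)$.

**Proposition 1.** *Under Assumptions 1–3, suppose the $\gamma_j$ are identically distributed and $\Sigma_j=\Sigma$. If $(\beta,G,H,\Sigma)$ is fixed and $\Lambda>0$, then $\hat V^{-1/2}(\hat\beta_1-\beta)\xrightarrow{D}N(0,1)$.*

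### 3.6 Instrument selection

The procedures above select no instruments and therefore have no winner's curse. In a genome-wide panel, however, most SNPs are null, and Assumption 3 is more plausible after screening. The rerandomized selection of [3] can be applied first.

Draw independent $Z_j\sim N(0,\eta^2)$, independently of everything else, and write $\sigma_j^2=\Sigma_{j,11}$. Select
$$S_\lambda=\{j:|\omega_j\hat\gamma_j/\sigma_j+Z_j|>\lambda\}.$$
From each reported pair subtract $\eta^{-2}Z_jv_j$, where $v_j=\Sigma_j(1,0)^\top/\sigma_j$.

**Proposition 2.** *Under Assumptions 1 and 2, conditionally on $S_\lambda$, the modified pairs with $j\in S_\lambda$ satisfy Assumptions 1 and 2. They have the same $\beta$ and $H$, and error covariance $\Sigma_j+\eta^{-2}v_jv_j^\top\preceq(1+\eta^{-2})KI$.*

Theorems 2 and 3(a) therefore apply to the selected SNPs, with their own number and average strength, whenever they satisfy Assumption 3.

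## 4 Discussion

Directional pleiotropy can be accommodated without knowing which alleles make InSIDE true. The worst-case cost is a rate of $p^{-1/6}$ and a stricter requirement on instrument strength, and no method can avoid it. The hardest cases in our proof have small systematic pleiotropy, large enough to bias IVW but too small to be resolved from sign-invariant moments.

The results have limits. We assume independent SNPs, known error covariances and the independence form of InSIDE. Correlated pleiotropy can sometimes be detected but is not corrected. The confidence set uses a Bonferroni bound and moments up to order eight, so it is conservative and may be wide for moderate $p$. We have not optimized the constants, and we report no simulations or data analyses.

## Appendix

### S.1 Proof of Theorem 1

The characteristic function of the randomly signed data at SNP $j$ is that of the randomly signed pair $(\gamma_j,\Gamma_j)$ times a known, nonvanishing Gaussian factor. Averaging the deconvolved laws over $j$ identifies the law of $\pm(\gamma,\Gamma)$. It therefore identifies the law of $(|\gamma|,|\Gamma-b\gamma|)$ for every $b$.

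Clearly $b=\beta$ has the stated independence property. Suppose another $b$ has it, and put $d=\beta-b\ne0$. Define
$$F(v)=E\cos(v\alpha),\qquad Q(v)=E\sin(v\alpha),\qquad \tilde F(v)=E\cos\{v(\alpha+d\gamma)\}.$$

**(a)** Let $\rho(t)=E(\operatorname{sgn}\gamma\mid|\gamma|=t)$. For almost every $t$ under the law of $|\gamma|$,
$$F(v)\cos(dvt)-\rho(t)Q(v)\sin(dvt)=\tilde F(v).\tag{2}$$
The exceptional set can be chosen independently of $v$, by taking rational $v$ and using continuity. Choose three values $0\le t_1<t_2<t_3$ satisfying (2), and write $\rho_i=\rho(t_i)$. If $t_1=0$, the value of $\rho_1$ does not affect (2), and we set $\rho_1=\rho_3$.

Since $F(v)\ne0$ near zero, the matrix with rows $(\cos t_ix,\ \rho_i\sin t_ix,\ 1)$ is singular for all small $x$. Its determinant is analytic and so vanishes identically. Expanding it gives
$$\begin{aligned}
0={}&(\rho_2-\rho_3)\sin\{(t_2+t_3)x\}+(\rho_3-\rho_1)\sin\{(t_1+t_3)x\}+(\rho_1-\rho_2)\sin\{(t_1+t_2)x\}\\
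&+(\rho_1+\rho_3)\sin\{(t_3-t_1)x\}-(\rho_2+\rho_3)\sin\{(t_3-t_2)x\}-(\rho_1+\rho_2)\sin\{(t_2-t_1)x\}.
\end{aligned}$$

Sines with distinct positive frequencies are linearly independent. The frequency $t_2+t_3$ is strictly the largest, so $\rho_2=\rho_3$. If $t_1>0$, then $t_1+t_3$ is strictly the largest remaining frequency, so $\rho_1=\rho_3$. In either case the first line vanishes. In the second line $t_3-t_1$ is strictly the largest frequency, so all $\rho_i$ are zero.

Equation (2) now gives $\cos(dvt_2)=\cos(dvt_3)$ for all small $v$, which is impossible.

**(b)** Let the support be contained in $\{t_1,t_2\}$, with $0\le t_1<t_2$. In the first model take $\gamma\ge0$ and $\alpha\equiv\mu\ne0$. In the second move the mass at $t_1$ to $-t_1$, and take
$$\beta'=\beta+\frac{2\mu}{t_1+t_2},\qquad \alpha'\equiv\mu\,\frac{t_1-t_2}{t_1+t_2}.$$
Then $\beta't_2+\alpha'=\beta t_2+\mu$ and $-\beta't_1+\alpha'=-(\beta t_1+\mu)$, as required.

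**(c)** Condition on $|\gamma|=t>0$ and take $v=\pi/(dt)$. Then $\cos\{v(\alpha+d\gamma)\}=-\cos(v\alpha)$. The two independence properties give $(F+\tilde F)\{\pi/(dt)\}=0$ for almost every $t>0$. By continuity this holds at every positive point of the support.

If $\gamma$ is unbounded, letting $t\to\infty$ contradicts $(F+\tilde F)(0)=2$. If $\gamma$ is bounded and the second condition holds, then $F+\tilde F$ is real analytic and its zeros accumulate at a finite point. It therefore vanishes identically, which gives the same contradiction. ∎

### S.2 A stability inequality

Let $A=\alpha/w$ and $a_l=EA^l$. For $D\in\mathbb R$, write $V=A+D\xi$.

**Lemma 1.** *Under Assumptions 2 and 3, suppose that $0<e\le c$ and that some product array satisfies*
$$|n_{kl}-E(\xi^kV^l)|\le e(1+|D|)^l\quad\text{for all }(k,l)\in\mathcal J.$$
*Then $|D|^3\le Ce$ and $\Lambda|D|\le Ce$.*

*Proof.* We have
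$$1/K\le Eq^2\le E(s-1)^4\le(\operatorname{Var}s)^{1/2}\{E(s-1)^6\}^{1/2}.$$
Hence $\operatorname{Var}s\ge c$, and the coefficients of $q$ are bounded. Define the linear functionals
$$L_1Y=\frac{\operatorname{Cov}(Y,s)}{\operatorname{Var}s},\qquad L_2Y=\frac{E(qY)}{Eq^2}.$$
Each is a combination of $EY$, $E(sY)$ and $E(s^2Y)$ with bounded coefficients. Both vanish on constants, and $L_1s=1$, $L_2s=0$, $L_2s^2=1$.

*Step 1: $D$ is bounded.* The identity $n_{22}=n_{20}n_{02}$ gives $|\operatorname{Cov}(V^2,s)|\le Ce(1+|D|)^2$. On the other hand,
$$\operatorname{Cov}(V^2,s)=D^2\operatorname{Var}s+2Da_1\operatorname{Cov}(\xi,s).$$
For small $e$ this forces $|D|\le D_0$, where $D_0$ depends only on $K$. From now on, all moments involved are bounded and all approximation errors are $O(e)$.

*Step 2: the even restrictions.* The product identities give $\operatorname{Cov}(V^2,s^m)=O(e)$ for $m=1,2,3$, and $L_1V^4=O(e)$. We have $E(V^2\mid\xi)=a_2+2Da_1\xi+D^2s$. Take covariances with $s$, $q$ and $sq$, recalling that $Eq=E(sq)=0$. This yields
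$$D(2a_1L_1\xi+D)=O(e),\qquad Da_1L_2\xi=O(e),\qquad D\{2a_1L_2(s\xi)+D\}=O(e).\tag{3}$$
The middle relation proves $\Lambda|D|\le Ce$.

Now suppose that $e\le\zeta|D|^3$ for a small constant $\zeta$. We derive a contradiction, with implied constants independent of $\zeta$. By (3),
$$a_1L_1\xi=-\frac D2+O(\zeta D^2),\qquad a_1L_2\xi=O(\zeta D^2),\qquad a_1L_2(s\xi)=-\frac D2+O(\zeta D^2).\tag{4}$$
In particular $a_1\ne0$, and we may put $r=a_3/a_1$. Next,
$$L_1V^4=4Da_3L_1\xi+6D^2a_2+O(|D|^3)=O(e),$$
so $r\,a_1L_1\xi=-\tfrac32Da_2+O(D^2)$. Dividing by the first relation in (4) gives
$$r=3a_2+O(|D|).\tag{5}$$

*Step 3: the odd restrictions.* Let $W_1=\xi V$ and $W_3=\xi V^3$. Then
$$E(W_1\mid\xi)=a_1\xi+Ds,\qquad E(W_3-rW_1\mid\xi)=(3a_2-r)Ds+3D^2a_1s\xi+D^3s^2.$$
By (4) and (5),
$$\begin{aligned}
L_1W_1&=D/2+O(\zeta D^2),&L_1(W_3-rW_1)&=O(D^2),\\
L_2W_1&=O(\zeta D^2),&L_2(W_3-rW_1)&=-D^3/2+O(\zeta D^4).
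\end{aligned}$$
Thus the $2\times2$ matrix $(L_iW_l)$, with $i=1,2$ and $l=1,3$, has determinant $-D^4/4+O(\zeta D^4)$. Its entries are $O(|D|)$, because $r$ is bounded.

This matrix is a bounded $2\times3$ matrix times the odd block of $(E\xi^kV^l)$. It is therefore within $O(e)$ of a singular matrix, so its determinant is $O(e|D|+e^2)=O(\zeta D^4)$. For small $\zeta$ the two evaluations are incompatible. Hence $|D|^3<e/\zeta$. ∎

### S.3 Proof of Theorem 2

**Moment bounds.** Write $U_{j,kl}=[\gamma^k(\Gamma-\beta\gamma)^l]_j$ and $\nu_{kl}=(1+g)^k(1+w)^l$. The variable $U_{j,kl}$ is a polynomial in $\hat\gamma_j$ and $\hat\Gamma_j-\beta\hat\gamma_j$, with bounded coefficients and degrees at most $k$ and $l$. Hence
$$|U_{j,kl}|\le C(1+|\gamma_j|)^k(1+|\alpha_j|)^l(1+\|e_j\|)^{k+l}.$$
Independence and Assumption 3 give
$$\frac1p\sum_jEU_{j,kl}^2\le C\nu_{kl}^2\quad(k+l\le8),\qquad \frac1p\sum_jEU_{j,kl}^4\le C\nu_{kl}^4\quad((k,l)\in\mathcal J).\tag{6}$$

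For a lower bound, condition on $(\gamma_j,\alpha_j)=(x,y)$. The pair $(\hat\gamma_j,\hat\Gamma_j-\beta\hat\gamma_j)$ is then Gaussian with mean $(x,y)$, its covariance has eigenvalues in $[c,C]$, and $U_{j,kl}$ has mean $x^ky^l$. Differentiating this last identity under the Gaussian integral and applying Cauchy–Schwarz gives
$$E(U_{j,kl}^2\mid x,y)\ge c\,(\partial_x^m\partial_y^{m'}x^ky^l)^2,\qquad m\in\{0,k\},\ m'\in\{0,l\}.$$
The conditional second moment is therefore at least $c(1+x^{2k})(1+y^{2l})$. Averaging, and using Jensen's inequality and $w\le1+\|\alpha\|_2$, we get
$$M_{kl}:=\frac1p\sum_jEU_{j,kl}^2\ge c\nu_{kl}^2.\tag{7}$$

**(a)** Consider any sequence of admissible models and fix $(k,l)\in\mathcal J$. By (6), (7) and Chebyshev's inequality, $\hat S_{kl}(\beta)^2/M_{kl}\to1$ in probability. The sum
$$\sum_j\frac{U_{j,kl}-EU_{j,kl}}{\sqrt{pM_{kl}}}$$
has independent centred terms and variance at most one, and the fourth moments of its terms sum to $O(1/p)$. By Lyapunov's theorem, every subsequence has a further subsequence along which the sum converges to $N(0,\sigma^2)$ with $0\le\sigma\le1$. Hence
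$$\limsup P\big\{|\hat N_{kl}(\beta)-E\gamma^kE\alpha^l|>z\hat S_{kl}(\beta)/\sqrt p\big\}\le\delta/15.$$
A union bound over $\mathcal J$ proves (a).

**(b)** By (6) and the Chebyshev and Markov inequalities, with probability at least $1-\delta$,
$$\Big|\frac1p\sum_j(U_{j,kl}-EU_{j,kl})\Big|\le\frac{C\nu_{kl}}{\sqrt p},\qquad \frac1p\sum_jU_{j,kl}^2\le C\nu_{kl}^2\tag{8}$$
for all $k+l\le8$. Since $w\ge\min(1,g)$, we have $\nu_{kl}/(g^kw^l)\le C(1+\kappa^{-4})$.

For any $b$, put $D=(\beta-b)g/w$. By linearity,
$$\frac{[\gamma^k(\Gamma-b\gamma)^l]_j}{g^kw^l}=\sum_{m=0}^l\binom lmD^m\frac{U_{j,k+m,l-m}}{g^{k+m}w^{l-m}}.$$
On the event (8), the triangle inequality gives, for all $b$ simultaneously,
$$\left|\frac{\hat N_{kl}(b)}{g^kw^l}-E(\xi^kV^l)\right|+\frac{z\hat S_{kl}(b)}{g^kw^l\sqrt p}\le C\varepsilon(1+|D|)^l.$$
Dividing a product array by $g^kw^l$ gives another product array. So Lemma 1 applies to each $b\in\mathcal C_\delta$ with $e=C\varepsilon$, which proves (b). ∎

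### S.4 Proof of Theorem 3

**Upper bound.** If $\varepsilon_0>c$, truncation alone gives the result. Otherwise, for $p\ge p_0$, the inequalities (8) give with probability at least $1-\delta/4$
$$\hat N_{20}(0)\ge\kappa/2,\qquad |\hat N_{11}(\beta)|\le g\tau+C(1+g)(1+\tau)/\sqrt p.$$
Since $\hat\beta_0-\beta=\hat N_{11}(\beta)/\hat N_{20}(0)$ and $\tau\varepsilon_0\le(\tau/g)(p^{-1/2}+\varepsilon_0)$, it follows that
$$|\hat\beta_0-\beta|\le C(\varepsilon_0+\tau/g).$$
For $p\ge p_0$, we also have $\beta\in\mathcal C_{\delta/4}$ with probability at least $1-\delta/2$. On that event, $|\hat\beta-\beta|\le2|\hat\beta_0-\beta|$.

If $\varepsilon\le c$, Theorem 2(b) adds the bound $|\hat\beta-\beta|\le Cw_\tau\varepsilon^{1/3}/g$, outside a further event of probability $\delta/4$. If $\varepsilon>c$, then $\tau\le w_\tau\le Cw_\tau\varepsilon^{1/3}$ and the first bound suffices. Together with truncation, this proves (a).

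The lower bound uses two lemmas.

**Lemma 2.** *There are bounded random variables $\xi,A,\xi',A'$, with $\xi$ independent of $A$ and $\xi'$ independent of $A'$, that have the following properties. Here $V=A+\xi$.*

1. *Both $\xi^2$ and $\xi'^2$ are uniform on $\{1/2,1,3/2\}$.*
2. *For each $s$ in this set, $E(\xi V\mid\xi^2=s)=E(\xi'A'\mid\xi'^2=s)$ and $E(V^2\mid\xi^2=s)=EA'^2$.*
3. *$E(\xi^kV^l)=E(\xi'^kA'^l)$ whenever $k+l$ is even and at most six.*

*Proof.* For this law of $s$, we have $Es=1$, $q=s^2-2s+5/6$ and $Eq^2=1/72$. Put $h=\sqrt{5/24}$. Choose the conditional sign probabilities so that
$$E(\xi\mid\xi^2=s)=\tfrac12(h-s/2),\qquad E(\xi'\mid\xi'^2=s)=\tfrac12(h+s/2).$$
This is possible because both quantities have absolute value below $5/8<\sqrt{1/2}$.

For a large number $L$, set $r=3L^2+2h-1$. Prescribe the first six moments of $A$ as
$$(a_1,\dots,a_6)=(2,\ L^2,\ 2r,\ 3L^4,\ 0,\ 15L^6).$$
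Expanding powers of $V$, and using $s^2=q+2s-5/6$ and $2h^2=5/12$, we obtain
$$\begin{aligned}
E(\xi V\mid s)&=h+s/2,&E(V^2\mid s)&=L^2+2h,\\
E(\xi V^3\mid s)&=(r+2h)(h+s/2)-q/2,&E(V^4\mid s)&=3L^4+4rh+5/6-q.
\end{aligned}$$
Prescribe the moments of $A'$ as
$$(a'_1,\dots,a'_6)=\Big(2,\ L^2+2h,\ 2(r+2h),\ 3L^4+4rh+\tfrac56,\ \frac{E(\xi V^5)}{E\xi'},\ EV^6\Big).$$
Property 2 holds, and together with property 1 it gives property 3 for $l\le2$. For $l=3,4$, property 3 follows from $Eq=E(sq)=0$. For $l=5,6$, it holds by definition.

It remains to realize these moments. We have $a_5'=O(L^4)$ and $a_6'=15L^6+O(L^4)$. As $L\to\infty$, both $(a_l/L^l)$ and $(a_l'/L^l)$ therefore tend to the Gaussian moments $(0,1,0,3,0,15)$. Seven-point Gauss–Hermite quadrature realizes the latter with strictly positive weights. On those nodes, the weights are a continuous function of the moments of orders zero to six, because the Vandermonde matrix is invertible. For a sufficiently large fixed $L$, both $A/L$ and $A'/L$ can thus be realized on these nodes. ∎

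The next bound is standard; see, for example, [11].

**Lemma 3.** *Let $\theta_0,\theta_1$ be random vectors of norm at most $M$, with $E\theta_0=0$. Let $f_i$ be the density of $\theta_i$ plus an independent standard Gaussian vector. Then*
$$\mathrm{KL}(f_1,f_0)\le e^{M^2/2}\sum_{m}\frac{(E\theta_1^m-E\theta_0^m)^2}{m!},$$
*where $m$ ranges over multi-indices.*

*Proof.* Let $\phi$ be the standard Gaussian density. Jensen's inequality gives $f_0\ge e^{-M^2/2}\phi$, so
$$\mathrm{KL}(f_1,f_0)\le\int\frac{(f_1-f_0)^2}{f_0}\le e^{M^2/2}\int\frac{(f_1-f_0)^2}{\phi}.$$
Now use the Hermite expansion $f_i/\phi=\sum_m(E\theta_i^m)\mathrm{He}_m/m!$ and orthogonality. ∎

**Lower bound.** Take the SNP effects to be independent and identically distributed, and take the $\omega_j$ to be independent uniform signs. It suffices to treat $\Sigma_j=I$. Adding independent $N(0,\Sigma_j-I)$ noise to the reported pair produces the general case and cannot increase the divergence.

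We construct two pairs of models in $\mathcal P(p,\kappa,\tau)$. In each pair, the causal effects are $0$ and $d$, and the divergence per SNP is at most $1/(8p)$. Let $M\ge1$ bound all variables in Lemma 2, and let $c_1>0$ be a sufficiently small constant.

*First pair.* Set $d=c_1\min\{1,\ \tau/g,\ w_\tau\varepsilon^{1/3}/g\}$.

Suppose first that $g\le1$. Take
$$(\beta,\gamma,\alpha)=(d,\ g\xi,\ gdA)\qquad\text{or}\qquad(0,\ g\xi',\ gdA').$$
Both models belong to the class, because $|\alpha|\le gdM\le\min(\tau,g)$ and $Eq^2=1/72\ge1/K$. Their randomly signed mean vectors are $\omega(g\xi,gdV)$ and $\omega(g\xi',gdA')$.

By Lemma 2 and symmetry, the $(k,l)$ moments of these vectors agree unless both $l\ge3$ and $k+l\ge8$. In that case they differ by at most $2M^{k+l}g^8d^3$. Lemma 3 bounds the divergence by $Cg^{16}d^6$. Since $w_\tau\le Kg$ and $\varepsilon\le2g^{-8}p^{-1/2}$, this is at most $Cc_1^6/p$.

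Now suppose that $g>1$. Use the same models, but add an independent $N(0,\tau^2/4)$ variable to $\alpha$ in each. Since $gdM\le\tau/2$, we have $\tau/2\le\|\alpha\|_2\le\tau$ and $\|\alpha\|_{24}\le3\tau$. So both models belong to the class.

The reported pair can be generated from $(|\gamma|,\operatorname{sgn}(\gamma)\hat\Gamma)$ by adding independent noise to the first coordinate and applying a uniform sign. It therefore suffices to bound the divergence for this vector. Its first coordinate has the same law in both models.

Put $\sigma^2=1+\tau^2/4\ge w_\tau^2/4$ and $u=gd/\sigma\le2c_1\varepsilon^{1/3}$. Given $|\gamma|$, the second coordinate divided by $\sigma$ is a standard Gaussian variable plus either $uV\operatorname{sgn}\xi$ or $uA'\operatorname{sgn}\xi'$. By property 2, these two variables have the same first two conditional moments. After subtracting their common mean, Lemma 3 bounds the divergence by $Cu^6$. Since $\varepsilon\le2p^{-1/2}$, this is at most $Cc_1^6/p$.

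*Second pair.* Set $d=c_1\min(1,\varepsilon_0)$, and take $\gamma=g\xi$, $\alpha=0$ and $\beta\in\{0,d\}$. If $g>1$, revealing $\gamma$ and $\omega$ bounds the divergence by $\kappa d^2/2$. If $g\le1$, the moments of the randomly signed mean vectors differ only when $l\ge1$ and $k+l\ge2$, so Lemma 3 gives the bound $C\kappa^2d^2$. In both cases the divergence is at most $Cc_1^2/p$.

*Conclusion.* For small $c_1$, Pinsker's inequality bounds the total variation distance between the two joint laws in each pair by $1/4$. The larger of the two separations $d$ is at least $c_1R/2$. For that pair, any estimator has error at least $d/2$ with probability at least $3/8$ under one of the two models. A confidence set with coverage $1-\delta$ contains both $0$ and $d$ with probability at least $1-2\delta-1/4\ge1/4$ under either model. ∎

### S.5 Proofs of Propositions 1 and 2

**Proposition 1.** Put $\theta=(E\alpha^2,\beta,-\beta^2)^\top$. By (1), the vectors $Y_j-B_j\theta$ have mean zero. They are independent and identically distributed, and $Y_j$ and $B_j$ have finite second moments.

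Write $q=\pi^\top x$. Since $q$ is orthogonal to $1$ and $\gamma^2$,
$$\pi^\top EB_j=(0,\ 2E\alpha\,E(q\gamma),\ 0),$$
and the middle entry is nonzero because $\Lambda>0$. The minor of $EB_j$ formed from its first two rows and its first and third columns is $\operatorname{Var}(\gamma^2)>0$. Hence $EB_j$ is invertible, and
$$\sqrt p(\hat\beta_1-\beta)=\frac1{\sqrt p}\sum_j\frac{[q\{(\Gamma-\beta\gamma)^2-E\alpha^2\}]_j}{2E\alpha\,E(q\gamma)}+o_p(1).$$
Each summand is a nonconstant polynomial of a vector with a density, so it has positive variance. The law of large numbers shows that $p\hat V$ converges to this variance. The central limit theorem and Slutsky's lemma complete the proof. ∎

**Proposition 2.** The variables $Z_j'=\omega_jZ_j$ are independent $N(0,\eta^2)$, and they are independent of the original data. In the oracle coding, the new error is $\tilde e_j=e_j-\eta^{-2}Z_j'v_j$. The selection of SNP $j$ depends only on $\gamma_j$ and $T_j=e_{j1}/\sigma_j+Z_j'$.

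The pair $(\tilde e_j,T_j)$ is jointly Gaussian, with $\operatorname{Cov}(\tilde e_j,T_j)=v_j-v_j=0$. Thus $\alpha_j$, $\tilde e_j$ and $(\gamma_j,T_j)$ are mutually independent, and they are independent across $j$. Conditioning on $S_\lambda$ therefore changes the law of each $\gamma_j$, but preserves both this independence and the laws of $\alpha_j$ and $\tilde e_j$. The covariance bound follows from $v_jv_j^\top\preceq\Sigma_j$. ∎

## References

1. Bowden J, Davey Smith G, Burgess S. Mendelian randomization with invalid instruments: effect estimation and bias detection through Egger regression. *International Journal of Epidemiology* 44, 512–525, 2015.
2. Ye T, Shao J, Kang H. Debiased inverse-variance weighted estimator in two-sample summary-data Mendelian randomization. *Annals of Statistics* 49, 2079–2100, 2021.
3. Ma X, Wang J, Wu C. Breaking the winner's curse in Mendelian randomization: rerandomized inverse variance weighted estimator. *Annals of Statistics* 51, 211–232, 2023.
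4. Su Y, Ma Y, Yin P, Wang P. Rerandomized Egger estimator in two-sample summary-data Mendelian randomization. arXiv:2507.09634, 2025.
5. Lin Z, Pan I, Pan W. A practical problem with Egger regression in Mendelian randomization. *PLoS Genetics* 18, e1010166, 2022.
6. Dudbridge F, et al. Getting to GRIPS with MR-Egger: modelling directional pleiotropy independently of allele coding. 2025.
7. Hartwig FP, Davey Smith G, Dudbridge F, Bowden J. The INSIDE assumption under all positive coding: interpretation and partial empirical assessment. arXiv:2609.37347, 2026.
8. Mo L, Zhao Q. Identification and inference of bi-directional causal effects in Mendelian randomization without instrument selection. arXiv:2611.18291, 2026.
9. Lewbel A. Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *Journal of Business & Economic Statistics* 30, 67–80, 2012.
10. Perry A, Weed J, Bandeira AS, Rigollet P, Singer A. The sample complexity of multireference alignment. *SIAM Journal on Mathematics of Data Science* 1, 497–517, 2019.
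11. Wu Y, Yang P. Optimal estimation of Gaussian mixtures via denoised method of moments. *Annals of Statistics* 48, 1981–2007, 2020.
12. Heinrich P, Kahn J. Strong identifiability and optimal minimax rates for finite mixture estimation. *Annals of Statistics* 46, 2844–2870, 2018.
13. Stefanski LA. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Communications in Statistics: Theory and Methods* 18, 4335–4358, 1989.
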